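\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\A{{\cal A}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Aut{{\rm Aut}}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
}

\title{Counting ramified coverings with Dehn twists \\
{\Large (Zvonkine's recurrence relations and \\
the algebra of generating functions)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using intersection theory on Hurwitz spaces, Zvonkine found two
partial differential equations for numbers of ramified coverings
of genus~$0$. He also showed that generating series for such
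numbers lie in an algebra with two explicit generators.
We deduce all three theorems from one identity, obtained by lifting
a relation between Dehn twists from a disc to its coverings.
Neither moduli spaces nor the Hurwitz formula are used.
The argument also proves Zvonkine's conjecture that the $n$th
coefficient of each of these series is $n^n/n!$ times a Laurent
polynomial in~$n$.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

We count ramified coverings of a sphere by a sphere. The
ramification points are fixed on the target, and an isomorphism class
has weight $1/|\Aut|$. The resulting {\em Hurwitz numbers} do not
depend on the positions of the points. A critical point has
{\em multiplicity}~$m$ if the covering is locally
$z \mapsto z^{m+1}$. The {\em type} of a point of the target is the
partition formed by the multiplicities of the critical points above
it, and a point of type~$1$ is called {\em simple}. The variable $t$
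will always mark the number of sheets, and
$D = t\,\partial/\partial t$.

In~\cite{Z1} D.~Zvonkine proved three general theorems on these
numbers. Two of them (Theorems~3 and~4 there) are recurrence
relations written as partial differential equations. Their proof
starts from the compactified space of rational functions, the
Lyashko--Looijenga map, and a cohomological relation from~\cite{LZ}.
It then requires a local model of the space near its boundary and a
computation of intersection multiplicities in that model. The third
(Theorem~2 there) places certain generating series in a small
algebra. It is proved by merging ramification points one at a time,
in an induction whose base is the Hurwitz formula.

Related recursions had been obtained from spaces of stable maps by
R.~Pandharipande and R.~Vakil (see~\cite{Vakil}). The later work that
we know keeps the methods of~\cite{Z1}: intersection theory on Hurwitz
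spaces is developed in~\cite{KL,KLZ}, and the induction is carried out
in every genus in~\cite{Z2,Sage}.

\subsection{The results}

We give short proofs of all three theorems. They rest on
Proposition~\ref{Prop:twist}, which compares two ways of measuring how
much a full twist of a disc twists its coverings. The outside
ingredients are two textbook facts on Dehn twists, the description of
coverings by plane graphs, and the Lagrange inversion formula.

The two equations are stated in Section~\ref{Sec:equations} as
Theorems~\ref{Thm:G} and~\ref{Thm:F}. Section~\ref{Sec:twist} contains
the topological part of the argument, and the equations are deduced
from it in Section~\ref{Sec:proofs}.

Section~\ref{Sec:algebra}, which does not depend on
Section~\ref{Sec:proofs}, treats the third theorem. Let
$\kappa_1, \dots, \kappa_c$ be partitions of $d_1, \dots, d_c$. Let
$h_{\kappa_1, \dots, \kappa_c}(n)$ be the Hurwitz number of
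$n$-sheeted coverings with $c$ ramification points of these types and
$d(n) = 2n-2-\sum d_s$ further simple ones. Put
$$
f_{\kappa_1, \dots, \kappa_c}(t) = \sum_{n \geq 1}
\frac{h_{\kappa_1, \dots, \kappa_c}(n)}{d(n)!}\, t^n,
$$
the terms with $d(n)<0$ being zero. Let $\A$ be the algebra generated by
$$
Y = \sum_{n \geq 1} \frac{n^{n-1}}{n!}\, t^n
\qquad \mbox{and} \qquad
Z = \sum_{n \geq 1} \frac{n^n}{n!}\, t^n .
$$

\begin{theorem} \label{Thm:algebra}
Every series $f_{\kappa_1, \dots, \kappa_c}$ lies in $\A$. More
precisely, there is a Laurent polynomial $\Lambda$ with rational
coefficients such that
$$
f_{\kappa_1, \dots, \kappa_c}(t) =
\sum_{n \geq 1} \Lambda(n)\, \frac{n^n}{n!}\, t^n .
$$
\end{theorem}

The first assertion is Zvonkine's theorem. The second is conjectured
in Section~5.2 of~\cite{Z1}, and we know of no earlier proof. A related
polynomiality property for two degenerate points is proved bijectively
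in~\cite{DPS}.

We do not reprove the local description of the Hurwitz space
in~\cite{Z1}, since the equations no longer need it. Nor do we repeat
the computation of the sample formulas extracted there from the first
equation.

\subsection{Sources of the ideas}

Giving a lifted curve the weight $1/\mbox{degree}$ comes from
W.~Thurston's theory of rational maps~\cite{DH}; Dehn twists are lifted
in that setting in~\cite{BN}. The homomorphism $\Theta$ below is the
classical transfer construction. Proposition~\ref{Prop:twist} is a
topological counterpart of the well-known genus~$0$ relation that
expresses $\psi_a+\psi_b$ by the boundary divisors separating $a$
from~$b$, and Corollary~\ref{Cor:twist} replaces Corollary~2.1
of~\cite{Z1}. Cutting the target along a circle is the usual
degeneration argument for Hurwitz numbers. The change of variables and
the first formula of Proposition~\ref{Prop:H} are due to I.~Goulden
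and D.~Jackson~\cite{GJ}, whose proof is different.

\section{Two equations for Hurwitz numbers}
\label{Sec:equations}

\subsection{One critical point over each ramification point}

Consider the coverings in which each ramification point has exactly
one critical point above it. Let $h(m_1,m_2,\dots)$ be the Hurwitz
number of those with $m_i$ critical points of multiplicity $i$ for each
$i$. They have $n$ sheets, where $2n-2 = \sum i\,m_i$. Put
$$
G = \sum h(m_1,m_2,\dots)\; t^n \prod_{i \geq 1} \frac{y_i^{m_i}}{m_i!}
= t + \frac{y_1^2}{4}\, t^2 +
\left( \frac{y_1^4}{6} + \frac{y_1^2y_2}{2} + \frac{y_2^2}{6} \right) t^3
+ \dots
$$
We write $G_a = \partial G/\partial y_a$ for $a \geq 1$, and $G_0 = DG$.

\begin{definition}
Following~\cite{Z1}, we call a list $L = (a_1, \dots, a_k; i,j)$ of
nonnegative integers a {\em decomposition list} if
$$
2 \leq k \leq \min(i,j)+1, \qquad a_1 + \dots + a_k = i+j-2k+2 .
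$$
Let $q(L)$ be the number of integer solutions of
$b_1 + \dots + b_k = i-k+1$ with $0 \leq b_r \leq a_r$, and put
$m(L) = (a_1+1) \cdots (a_{k-1}+1)\, q(L)$.
\end{definition}

\begin{theorem} \label{Thm:G}
With $L$ running over all decomposition lists, we have
$$
2t^2\, \frac{\partial^2 G}{\partial t^2} =
\sum_L m(L)\; y_i y_j \;
D\bigl(G_{a_1} \cdots G_{a_{k-1}}\bigr)\; D\bigl(G_{a_k}\bigr).
$$
\end{theorem}

\subsection{One ramification point of arbitrary type}

Now consider the coverings with one {\em special} point of arbitrary
(possibly empty) type and any number $d$ of other ramification points,
all simple. To an $n$-sheeted covering in which the preimages of the
special point have local degrees $k_1, \dots, k_p$, assign the weight
$t^n x_{k_1} \cdots x_{k_p}/(d!\,|\Aut|)$. The sum of the weights is
$$
H = x_1 t + \left( \frac{x_1^2}{4} + \frac{x_2}{2} \right) t^2 + \dots
$$
Put $F = DH$, $H_k = \partial H/\partial x_k$, and
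$F_k = \partial F/\partial x_k$.

\begin{theorem} \label{Thm:F}
We have
$$
2t^2 \frac{\partial}{\partial t} \left( \frac{F}{t} \right) =
(DF)^2 + \sum_{i,j \geq 1} (i+j)\, x_{i+j}\, F_i F_j .
$$
\end{theorem}

Our $F$ is the series expanded in Section~2.2 of~\cite{Z1}. The
division by $|\Aut(X)|$ in its definition there corresponds to
counting coverings with labeled preimages of the special point.

\section{Cutting and twisting along a curve}
\label{Sec:twist}

\subsection{Pieces and branches}

\begin{definition}
A {\em piece} is a connected ramified covering of a closed disc by a
surface of genus~$0$. Fix a base point $*$ on the boundary of the disc.
A {\em root} is a chosen preimage of $*$. A piece is {\em $k$-rooted}
if it has a root on a boundary circle of degree~$k$.
\end{definition}

A rooted piece has no nontrivial automorphisms. To {\em fill} a circle
of degree $k$ is to attach to it a disc mapped by $z \mapsto z^k$.
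Filling all the circles of a piece gives a covering of the sphere with
a special point. Thus $H$ also counts the pieces with simple
ramification points, $x_k$ marking the boundary circles of degree $k$.
Likewise $kH_k$ counts the $k$-rooted ones, with no variable for the
circle carrying the root.

Let $S$ be a connected genus~$0$ covering of a disc or a sphere. Let
$C$ be a simple closed curve in the target avoiding the ramification
points, and let $P$ be a connected component of the preimage of a disc
bounded by $C$. Every circle over $C$ separates $S$. Hence $S$ consists
of the piece $P$ and of disjoint connected genus~$0$ surfaces, one
attached to each boundary circle of $P$. We call them the
{\em branches}.

Choose a root on each circle of $P$. This roots the branches.
Conversely, rooted branches whose root circles have the correct degrees
can be attached to $P$ in exactly one way that matches the roots, and
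the result is connected of genus~$0$. The group $\Aut\,P$ acts on the
tuples of rooted branches. Its orbits are the isomorphism classes of
pairs $(S,P)$, and its stabilizers are their automorphism groups. We
obtain the following rule.

\paragraph{Gluing rule.} {\em For a given $P$, the generating function
of the pairs $(S,P)$ is the weight of $P$, including the factor
$1/|\Aut\,P|$, times the product of the generating functions of the
rooted branches.}

\medskip

Here a ramification point with a single critical point above it is
assigned either to $P$ or to one branch. As usual, the factorials in
our series account for these assignments. The rule also applies when
$S$ is itself a rooted branch and $P$ is the piece containing its root;
nothing is then attached to the root circle.

For Theorems~\ref{Thm:G} and~\ref{Thm:F} we need to count one family of
pieces.

\begin{lemma} \label{Lem:pieces}
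Let $k \geq 2$ and $L = (a_1, \dots, a_k; i,j)$. Consider the pieces
with exactly two critical points, of multiplicities $i$ and $j$, lying
over given points $w \neq w'$, and with $k$ numbered boundary circles
of degrees $a_1+1, \dots, a_k+1$. They exist only if $L$ is a
decomposition list. In that case there are $(k-1)!\,q(L)$ of them, and
they have no nontrivial automorphisms.
\end{lemma}

\paragraph{Proof.} Taking the preimage of an arc from $w$ to $w'$
identifies the pieces ramified over these two points with the connected
bicolored graphs on the oriented sphere~\cite{LanZvo}. A circle of
degree $a+1$ corresponds to a face with $2a+2$ sides. Our graphs have a
black vertex of valency $i+1$ and a white vertex of valency $j+1$, and
all their other vertices are leaves. Since there are $k$ faces, the two
vertices are joined by $k$ parallel edges. The $r$th face then contains
$a_r$ leaves. If $b_r$ of them are attached to the black vertex, we have
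$$
\sum b_r = i+1-k, \qquad \sum (a_r-b_r) = j+1-k,
$$
so $L$ is a decomposition list. The graph is given by an arbitrary
choice of such numbers $b_r$ and of a cyclic order of the $k$ faces
around the black vertex. An automorphism preserving each face fixes the
parallel edges, so it is trivial. \qed

\subsection{Lifting Dehn twists}

Let $\Delta$ be a closed disc and $M$ a finite set of its interior
points. The {\em pure braid group} consists of the homeomorphisms of
$\Delta$ fixing $\partial\Delta \cup M$ pointwise, up to isotopy. Denote
by $T_C$ the right Dehn twist along a simple closed curve $C$. We use
two standard facts (\cite{FM}, Section~9.3 for the first,
Proposition~2.4 and Section~3.1 for the second).

\begin{itemize}
\item[(A)] Let $C_\infty$ be a curve parallel to $\partial\Delta$. For
each pair $\{w,w'\} \subset M$ one can choose a curve
$C_{ww'} = C_{w'w}$, surrounding $w$, $w'$ and no other point of $M$, so
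that $T_{C_\infty}$ is the product of all the twists $T_{C_{ww'}}$, each
taken once, in a suitable order.

\item[(B)] Let $a$ and $b$ lie on different boundary circles of an
oriented annulus. The twist along the core generates a free and
transitive action of $\Z$ on the homotopy classes of paths from $a$ to
$b$. The twist along any simple closed curve acts as $+1$ if the curve
separates $a$ from $b$, and trivially otherwise.
\end{itemize}

Fix the number of sheets $n$, a type (possibly empty) for each point of
$M$, and the degrees of the boundary circles. Let $X$ be the finite set
of isomorphism classes of quadruples $\xi = (S,\pi,a,b)$, where
$\pi: S \to \Delta$ is a piece with these data, unramified outside $M$,
and $a$, $b$ are roots on two different circles, of given degrees $k$
and $l$. For a simple closed curve $C$ in $\Delta \setminus M$ put
$$
\rho_C(\xi) = \sum_\alpha \frac{1}{\deg \alpha},
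$$
where $\alpha$ runs over the components of $\pi^{-1}(C)$ that separate
$a$ from $b$.

\begin{proposition} \label{Prop:twist}
We have
$$
\left( \frac1k + \frac1l \right) |X| =
\sum_{\{w,w'\} \subset M} \; \sum_{\xi \in X} \rho_{C_{ww'}}(\xi).
$$
\end{proposition}

\paragraph{Proof.} Fill all the boundary circles of $S$ except the two
that carry the roots. Since $S$ has genus~$0$, the result is an annulus.
Let $\widetilde X$ be the set of isomorphism classes of tuples
$(S,\pi,a,b,\eta)$, where $\eta$ is a homotopy class of paths from $a$
to $b$ in this annulus. Rooted pieces have no automorphisms, so by~(B)
the group $\Z$ acts freely on $\widetilde X$ with quotient $X$.

A pure braid $g$ acts on $X$ and on $\widetilde X$ by replacing $\pi$
with $g \circ \pi$. This is well defined, because an isotopy of $\Delta$
fixing $\partial\Delta \cup M$ lifts to an isotopy of $S$ fixing
$\partial S$. The action commutes with that of $\Z$. Choose a lift
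$\widetilde\xi$ of each $\xi \in X$ and define integers $\theta(g,\xi)$ by
$$
g\,\widetilde\xi = \widetilde{g\xi} + \theta(g,\xi).
$$
Then $\theta(gg',\xi) = \theta(g,g'\xi) + \theta(g',\xi)$. Since $g'$
permutes $X$, the sum
$$
\Theta(g) = \sum_{\xi \in X} \theta(g,\xi)
$$
is a homomorphism from the pure braid group to $\Z$.

Let us evaluate it on a twist $T_C$. Put $N = n!$. Over a thin annulus
around $C$, the map $\pi$ is a union of cyclic coverings, one for each
component $\alpha$ of $\pi^{-1}(C)$. Hence the homeomorphism
$\varphi = \prod_\alpha T_\alpha^{N/\deg\alpha}$ of $S$ satisfies
$\pi \circ \varphi = T_C^N \circ \pi$. It is therefore an isomorphism
from $(S, T_C^N \circ \pi, a, b, \eta)$ to
$(S, \pi, a, b, \varphi(\eta))$. By~(B) we have
$\varphi(\eta) = \eta + N\rho_C(\xi)$, that is,
$\theta(T_C^N,\xi) = N\rho_C(\xi)$. Summing over $\xi$ and dividing by
$N$, we get
$$
\Theta(T_C) = \sum_{\xi \in X} \rho_C(\xi).
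$$

The circles over $C_\infty$ are parallel to the boundary circles of
$S$, so $\rho_{C_\infty}(\xi) = 1/k + 1/l$ for every $\xi$. It remains
to apply $\Theta$ to the relation~(A). \qed

\begin{corollary} \label{Cor:twist}
Let $h$ be the Hurwitz number of the $n$-sheeted coverings $S$ of the
sphere with prescribed types over $M$ and no other ramification. For a
circle $\alpha \subset S$, let $p_\alpha$ and $n-p_\alpha$ be the
numbers of poles on its two sides. Then
$$
2n(n-1)\,h = \sum_{(w,w')} \; \sum_S \frac{1}{|\Aut\,S|} \;
\sum_{\alpha \; {\rm over} \; C_{ww'}}
\frac{p_\alpha (n-p_\alpha)}{\deg\alpha},
$$
where $(w,w')$ runs over the ordered pairs of distinct points of $M$.
\end{corollary}

\paragraph{Proof.} Take for $\Delta$ the complement of a small disc
around $\infty \notin M$, and let $k=l=1$. A choice of roots is an
ordered pair of distinct poles, so $|X| = n(n-1)h$. The circle $\alpha$
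separates $2p_\alpha(n-p_\alpha)$ such pairs. This last factor $2$ is
absorbed by ordering $w$ and $w'$. \qed

\begin{example}
Take $n=3$ and four simple points. Over each curve $C_{ww'}$, exactly
one covering has circles that separate the poles. It has two of them,
both of degree~$1$ and with $p_\alpha(n-p_\alpha) = 2$. The corollary
reads $12h = 12 \cdot 4$, and indeed $h=4$.
\end{example}

\section{Proofs of the two equations}
\label{Sec:proofs}

In both proofs we multiply the equality of Corollary~\ref{Cor:twist} by
the monomial and the inverse factorials that accompany $h$ in the
generating function, and sum. On the left we obtain the operator
$2D(D-1)$ applied to that function. On the right, each circle $\alpha$
bounds a piece $P$ lying over the disc inside $C_{ww'}$. This piece
contains no poles, so it contributes nothing if it is a disc. We may
therefore assume that $P$ has at least two boundary circles. In
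particular, it has critical points over both $w$ and $w'$.

\paragraph{Proof of Theorem~\ref{Thm:G}.} Let $i$ and $j$ be the
multiplicities of the critical points over $w$ and $w'$. The choice of
the ordered pair $(w,w')$ removes these two points from the factorials
and leaves the factor $y_iy_j$. Number the $k$ circles of $P$ so that
$\alpha$ comes last. This can be done in $(k-1)!$ ways. By
Lemma~\ref{Lem:pieces}, the sum over $(P,\alpha)$ thus becomes a sum
over decomposition lists $L$ with coefficients $q(L)$.

Fill the root circle of the $r$th branch. We obtain a covering counted
by $G$, with a distinguished critical point of multiplicity $a_r$, or
with a distinguished sheet if $a_r=0$. Hence the rooted branches are
counted by $(a_r+1)G_{a_r}$. The poles on one side of $\alpha$ are those
of the last branch, and the poles on the other side are those of the
first $k-1$ branches. By the gluing rule, $L$ contributes
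$$
y_iy_j\; q(L)\; \frac{(a_1+1) \cdots (a_k+1)}{a_k+1}\;
D\bigl(G_{a_1} \cdots G_{a_{k-1}}\bigr)\; D\bigl(G_{a_k}\bigr).
$$
The numerical coefficient is $m(L)$, and
$2D(D-1)G = 2t^2\,\partial^2G/\partial t^2$. \qed

\paragraph{Proof of Theorem~\ref{Thm:F}.} We use the coverings counted
by $H$, with the special point included in $M$. The left-hand side is
$2D(D-1)H = 2t^2\,\partial(F/t)/\partial t$.

If neither $w$ nor $w'$ is the special point, then $P$ corresponds to
the list $(0,0;1,1)$, for which $q(L)=1$. Each of its two branches is
counted by $DH = F$. The contribution is $(DF)^2$.

Suppose that one of $w$, $w'$ is the special point; there are two
choices for which one. If this point has $p$ preimages in $P$, the
Riemann--Hurwitz formula gives $\chi(P) = p-1$. As $P$ is not a disc, we
have $p=1$ and $P$ is an annulus. Let $j$ be the degree of $\alpha$ and
$i$ that of the other circle. Then $P$ carries the variable $x_{i+j}$ and
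corresponds to the list $(i-1,j-1;\,i+j-1,1)$, for which again $q(L)=1$.
Fill the root circles of the branches by discs centered over the special
point. This shows that the rooted branches are counted by $iH_i$ and
$jH_j$. The contribution is
$$
2 \sum_{i,j} \frac{x_{i+j}}{j}\; D(iH_i)\, D(jH_j)
= \sum_{i,j} 2i\, x_{i+j} F_iF_j
= \sum_{i,j} (i+j)\, x_{i+j} F_iF_j ,
$$
as required. \qed

\section{Combinatorial consequences}
\label{Sec:algebra}

\subsection{Explicit formulas for rooted pieces}

At $x=0$ the series $F_k$ reduces to a single term $\gamma_k t^k$. All
we need to know about the rational numbers $\gamma_k$ is that
$\gamma_1 = 1$. Define a series $z = t + O(t^2)$ by
\begin{equation} \label{Eq:z}
z = t \, \exp \Bigl( \sum_{l \geq 1} l \gamma_l\, x_l\, z^l \Bigr).
\end{equation}

\begin{proposition} \label{Prop:H}
We have
$$
F_k = \gamma_k z^k, \qquad
H_k = \gamma_k \Bigl( \frac{z^k}{k} -
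\sum_{l \geq 1} l^2 \gamma_l\, x_l\, \frac{z^{k+l}}{k+l} \Bigr).
$$
\end{proposition}

\paragraph{Proof.} Apply Proposition~\ref{Prop:twist} to the pieces
with simple ramification points. The generating function of the numbers
$|X|$ is $kl\, \partial H_k/\partial x_l$. The components over the disc
inside $C_{ww'}$ are discs, except possibly for one annulus whose two
circles have degree~$1$. Thus $\rho_{C_{ww'}} = 2$ if there is such an
annulus and it separates $a$ from $b$, and $\rho_{C_{ww'}} = 0$
otherwise. In the first case, remove the annulus and fill the two holes.
This gives, bijectively, a $k$-rooted piece and an $l$-rooted piece, each
with a distinguished sheet. They are counted by $kF_k$ and $lF_l$. The
unordered pair $\{w,w'\}$ contributes a factor $1/2!$, which cancels the
value $\rho = 2$. Hence
\begin{equation} \label{Eq:two}
(k+l)\, \frac{\partial H_k}{\partial x_l} = kl\, F_kF_l ,
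\qquad \mbox{and so} \qquad
\frac{\partial F_k}{\partial x_l} = \frac{kl}{k+l}\, D(F_kF_l).
\end{equation}

By induction on the degree in $x$, the second system determines all the
$F_k$ from their values at $x=0$. The series $\gamma_k z^k$ have the same
values at $x=0$. Differentiating the logarithm of~(\ref{Eq:z}), we find
$$
\Bigl( 1 - \sum_l l^2\gamma_l\, x_l z^l \Bigr)\, Dz = z, \qquad
\frac{\partial z}{\partial x_l} = l\gamma_l\, z^l\, Dz .
$$
By the second equality, the series $\gamma_k z^k$ satisfy the system:
both sides equal $kl\,\gamma_k\gamma_l\, z^{k+l-1} Dz$. This proves the
formula for $F_k$. By the first equality, $D$ sends the proposed
expression for $H_k$ to $\gamma_k z^k = DH_k$. Both this expression and
$H_k$ vanish at $t=0$, so they coincide. \qed

\begin{remark}
A $k$-cycle has $k^{k-2}$ factorizations into $k-1$
transpositions~\cite{Denes}, whence $\gamma_k = k^{k-1}/k!$. With these
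values, Lagrange inversion applied to $DF = \sum k x_k F_k$ gives the
Hurwitz formula. Also, multiplying the first equality of~(\ref{Eq:two})
by $x_kx_l$ and summing gives $2\left(\sum x_kF_k - F\right) = (DF)^2$.
Goulden and Serrano~\cite{GS} raised the problem of proving this
equation directly.
\end{remark}

\subsection{The series with $c$ prescribed types}

\paragraph{Proof of Theorem~\ref{Thm:algebra}.} Color the two
hemispheres of the target black and white. Put the $c$ distinguished
points in the black hemisphere, the other ramification points in the
white one, and the base point $*$ on the equator. Allow the
distinguished points to have arbitrary types, and let a variable
$u_{s,m}$ mark each critical point of multiplicity $m$ over the $s$th of
them. Let $\Phi(t,u)$ be the generating function of these coverings, a
covering with $d$ simple points in the white hemisphere being counted
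with coefficient $1/(d!\,|\Aut|)$. Then $f_{\kappa_1,\dots,\kappa_c}$ is
the coefficient in $\Phi$ of a monomial in~$u$.

The preimage of the equator cuts a covering into black and white
pieces. We let the white pieces carry the powers of $t$. Let $B_k$ and
$W_k$ count the rooted branches whose root circle has degree $k$ and
belongs to a black or to a white piece, respectively. Choosing one of
the $n$ preimages of $*$ cuts the covering into one rooted branch of each
kind. Together with the gluing rule, this gives
\begin{equation} \label{Eq:tree}
D\Phi = \sum_k B_kW_k, \quad
W_k = kH_k\big|_{x_l = B_l}, \quad
B_k = \sum_P u^P \prod_\alpha W_{\deg\alpha}.
\end{equation}
In the last formula $P$ runs over the $k$-rooted black pieces, $u^P$ is
the monomial of $P$, and $\alpha$ runs over the circles of $P$ other than
the root circle.

A piece whose critical points have total multiplicity $m$ has at most
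$m+1$ sheets, since its Euler characteristic is at most $1$. Therefore a
given monomial equals $u^P$ for only finitely many rooted pieces $P$, and
occurs in only finitely many of the series $B_k$. In particular, at $u=0$
we have $B_1=1$ and $B_k=0$ for $k>1$.

Substitute $x_l = B_l$ in the series $z$ of~(\ref{Eq:z}). We still have
$z = t+O(t^2)$, so every series in $t$ and $u$ can be re-expanded in $z$
and $u$. We claim that all the $B_k$ and $W_k$ then lie in the ring
$R = \Q[z][[u]]$, that is, the coefficient of each monomial in $u$ is a
polynomial in $z$. Suppose this is known for the monomials of degree less
than $e$, where $e \geq 0$. The last formula of~(\ref{Eq:tree}) gives it
for the $B_k$ in degree $e$, because $u^P=1$ only for the one-sheeted
piece, whose term is $1$. Proposition~\ref{Prop:H} expresses $W_k$ as an
affine function of the $B_l$ with coefficients in $\Q[z]$, and so gives
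it for the $W_k$ in degree $e$. The claim follows by induction.

Consequently
$$
D\Phi = Q(z,u), \qquad z = t\, e^{z+\psi(z,u)},
$$
where $Q, \psi \in R$ and $\psi$ vanishes both at $u=0$ and at $z=0$.
The Lagrange inversion formula says that $z = t\phi(z)$, with $\phi(0)$
invertible, implies $n\,[t^n]\,Q(z) = [z^{n-1}]\, Q'(z)\phi(z)^n$; the
brackets denote taking a coefficient. Hence, for $n \geq 1$,
$$
[t^n]\,\Phi = \frac{1}{n^2}\; [z^{n-1}]
\left( \frac{\partial Q}{\partial z}\, e^{n\psi} \cdot e^{nz} \right).
$$
The coefficient of any monomial in $u$ in
$(\partial Q/\partial z)\, e^{n\psi}$ is a polynomial in $n$ and $z$.
Moreover, for all $n \geq 1$ and $j \geq 0$,
$$
[z^{n-1}]\; z^j e^{nz} =
\frac{(n-1)(n-2) \cdots (n-j)}{n^j} \cdot \frac{n^n}{n!} .
$$
This proves the existence of the Laurent polynomial $\Lambda$.

Thus $f_{\kappa_1,\dots,\kappa_c}$ is a linear combination of the series
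$D^mY$, $m \in \Z$, where $D$ is inverted on series without constant
term. It remains to see that these lie in $\A$. From $Y = te^Y$ we get
$Z = DY = Y/(1-Y)$, and therefore
$$
DZ = Z(1+Z)^2, \qquad
D^{-1}(Y^k) = \frac{Y^k}{k} - \frac{Y^{k+1}}{k+1} \quad (k \geq 1).
$$
So $D$ preserves $\A$, while $D^{-1}$ preserves $Y\,\Q[Y] \subset \A$.
\qed

\end{document}
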